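\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\ZZ}{\bbZ_2\times\bbZ_2}
\newcommand{\OA}{\mathfrak{A}}
\newcommand{\Aloc}{\mathfrak{A}_{\rm loc}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\qedm}{~\rule{1.5mm}{3mm}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf The Lieb-Schultz-Mattis Theorem in Momentum Space}

\vspace{1mm}
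\noindent{\large\bf An Index for Gapless Spin Chains}

\begin{quotation}
\small\noindent
For a spin chain with U(1) symmetry, the Lieb-Schultz-Mattis argument tells at which momentum the energy gap closes.
The known theorems for discrete symmetry only exclude a gap.
We supply the missing information.
Consider a translation-invariant finite-range chain with half-odd-integer spin, and a pure ground state that is invariant under translation and $\ZZ$.
We prove that its energy-momentum spectrum is periodic in the momentum with period $\pi$.
Thus there are excitations of arbitrarily small energy at momentum $\pi$.
On at least one side of $\pi$, the lowest energy grows at most linearly.
For a general unitary on-site symmetry, $\pi$ is replaced by $2\pi/m$, where $m$ is the order of the cohomology class of a single site.

The proof rests on a twist theorem, which assumes neither a gap nor a bound on entanglement.
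In a symmetric translation-invariant pure ground state, a symmetry defect costs no energy and only shifts the spectrum in momentum.
The shift defines an index of the ground state.
For U(1) symmetry it is given by the filling factor.
\end{quotation}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Lieb, Schultz, and Mattis (LSM) showed that the spin-$1/2$ antiferromagnetic Heisenberg chain has a low-lying excited state whose momentum differs from that of the ground state by $\pi$ \cite{LSM}.
Their argument was later generalized to all chains with U(1) symmetry \cite{AL,OYA}.
At filling factor $\nu$, it produces low-lying states at momentum $2\pi\nu$ \cite{YOA}, and a corresponding periodicity of the dispersion relation \cite{Kolb,IN}.

An LSM-type theorem also holds for discrete symmetry.
It was conjectured by Chen, Gu, and Wen \cite{CGW} and proved by Ogata and Tasaki \cite{OT} and by Ogata, Tachikawa, and Tasaki \cite{OTT}.
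In the form given in Tasaki's review \cite[Corollary~4.2]{T}, it states that a chain with half-odd-integer spin has no locally-unique gapped ground state that is invariant under translation and $\ZZ$.
It has since been extended to symmetries that are not on-site \cite{KS} and to long-range interactions \cite{LYZZ}; see \cite{ZC} for a recent survey.

These theorems do not say where the gap closes.
For example, they allow a ground state whose only gapless modes sit at zero momentum.
Anomaly matching in field theory predicts that this cannot happen, because translation must act nontrivially at low energy \cite{CHR,CS}.
As far as we know, this prediction has not been proved for a lattice model without continuous symmetry.
We prove it here for every unitary on-site symmetry.

\paragraph*{Basic strategies}
The original strategy is variational.
One rotates the spins by a slowly varying angle and computes the energy and momentum of the resulting state.
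This needs a continuous symmetry.

The strategy of \cite{OT,OTT,T} is to assume a gap, deduce the split property from the area law \cite{Hastings,Matsui}, and define an index for the half-infinite chain.
Once the gap closes at some momentum, this index is no longer available.

A third strategy is due to Yao and Oshikawa \cite{YO}.
One inserts a symmetry defect at a single bond and observes that the translation operator of the defect Hamiltonian anticommutes with another symmetry.
This step is exact.
The difficulty is to relate the spectrum with the defect to the spectrum without it.

\paragraph*{The approach in the present article}
We follow the third strategy and resolve this difficulty in one dimension, without assuming a gap.
Let $\Sigma$ be the energy-momentum spectrum of a translation-invariant pure ground state, and let $\Lambda$ be the set of momenta at which $\Sigma$ reaches zero energy.
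The set $\Lambda$ is a group.
Our main results are the following.
\begin{itemize}
\item A defect of any unbroken on-site symmetry $u$ costs zero energy (Theorem~\ref{t:twist}).
\item The spectrum with the defect is $\Sigma$ shifted by a momentum $\kappa(u)$.
The map $\kappa$ is a homomorphism with values in $(\bbR/2\pi\bbZ)/\Lambda$ (Theorem~\ref{t:index}).
\item If each site carries a projective representation whose class has order $m$, then $2\pi/m\in\Lambda$, and $\Sigma$ is periodic with period $2\pi/m$ (Theorem~\ref{t:LSM}).
\item If $m>1$, the lowest energy grows at most linearly on one side of each point of $\Lambda$ (Theorem~\ref{t:linear}).
\end{itemize}
A locally-unique gapped ground state has $\Lambda=\{0\}$, so the extended LSM theorem of \cite{T} for $\ZZ$ symmetry is a special case.
Our theorem excludes a gap at the single momentum $\pi$, whatever happens at the other momenta.

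%%%%%%%%%%%%%%%%%%%%
\section{General setting}

We work on the infinite chain and use standard facts about quantum spin systems from \cite{BR}.

\subsection{The energy-momentum spectrum of a ground state}

Each site $j\in\bbZ$ carries the space $\bbC^D$.
For spin $S$ one has $D=2S+1$, and a larger unit cell is regarded as one site.
For a finite set $I$, let $\hh_I$ be its Hilbert space and $\OA_I$ its algebra of operators.
Let $\Aloc$ be the algebra of local operators, $\OA$ its norm completion, and $\tau$ the translation by one site to the right.

The formal Hamiltonian is $H=\sum_jh_j$ with $h_j=\tau^j(h_0)$.
Here $h_0$ is self-adjoint, acts on the sites $0,\ldots,r$ with $r\ge1$, and satisfies $\|h_0\|\le J$.
We write $[H,A]=\sum_j[h_j,A]$ for $A\in\Aloc$, and denote the time evolution on $\OA$ by $\alpha_t$.
A state $\omega$ is a ground state if $\omega(A^\dagger[H,A])\ge0$ for all $A\in\Aloc$.

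Throughout the article, $\omega$ is a translation-invariant ground state that is {\em clustering}, i.e.,
\begin{equation}\label{e:cluster}
\lim_{|n|\to\infty}\omega(A\,\tau^n(B))=\omega(A)\,\omega(B)\qquad\text{for all }A,B\in\OA.
\end{equation}
Every translation-invariant pure state is clustering \cite{BR}.

Let $\cH$ be the GNS space of $\omega$ with cyclic vector $\Omega$.
We identify elements of $\OA$ with operators on $\cH$.
The GNS Hamiltonian, again denoted by $H$, and the translation operator $T=e^{iP}$ are defined by
\begin{equation}
e^{itH}A\Omega=\alpha_t(A)\Omega,\qquad TA\Omega=\tau(A)\Omega.
\end{equation}
They commute, $H$ is nonnegative, and $\Aloc\Omega$ is a core for $H$ on which $HA\Omega=[H,A]\Omega$.
For a local unitary $W$ one has the operator identity
\begin{equation}\label{e:WHW}
WHW^\dagger=H+\sum_j(Wh_jW^\dagger-h_j),
\end{equation}
in which the sum is finite.
Momenta take values in $\bbT=\bbR/2\pi\bbZ$.

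\begin{definition}[spectrum and soft momenta]
The energy-momentum spectrum $\Sigma\subset[0,\infty)\times\bbT$ of $\omega$ is the joint spectrum of $H$ and $P$.
The set of soft momenta is $\Lambda=\{k\in\bbT:(0,k)\in\Sigma\}$.
\end{definition}

By the core property, $k\in\Lambda$ if and only if there are local operators $A_n$ such that
\begin{equation}\label{e:soft}
\omega(A_n^\dagger A_n)=1,\qquad \omega(A_n^\dagger[H,A_n])\to0,\qquad \omega(A_n^\dagger\,\tau(A_n))\to e^{ik}.
\end{equation}
A soft momentum is thus one that is carried by local excitations of arbitrarily small energy.

A ground state is locally-unique and gapped if there is $\Delta>0$ with $\omega(A^\dagger[H,A])\ge\Delta\,\omega(A^\dagger A)$ for all local $A$ with $\omega(A)=0$.
Such a state is pure, and $0$ is a simple isolated eigenvalue of $H$ \cite[Theorem~A.3]{T}.
Hence it has $\Lambda=\{0\}$.

\subsection{Symmetry defects and their fusion}

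For a unitary $u$ on $\bbC^D$, let $u_j$ be its copy at site $j$.
Let $\gamma_u$ be the automorphism that conjugates every site by $u$, and $\gamma_u^+$ the one that conjugates only the sites $j\ge0$.
The group of unbroken on-site symmetries is
\begin{equation}
\cG=\{u\in{\rm U}(D):\gamma_u(h_0)=h_0,\ \omega\circ\gamma_u=\omega\}.
\end{equation}
We keep track of the phase of $u$, so $\cG$ contains the scalars $e^{i\theta}$.

\begin{definition}[symmetry defect]
For $u\in\cG$, the defect Hamiltonian and the defect translation operator on $\cH$ are
\begin{equation}
H_u=H+V_u,\qquad T_u=u_0T,\qquad\text{where}\quad V_u=\sum_{j=-r}^{-1}\bigl(\gamma_u^+(h_j)-h_j\bigr).
\end{equation}
\end{definition}

Formally $H_u=\sum_j\gamma_u^+(h_j)$.
Equation \eqref{e:WHW} gives $u_0(H+\tau(V_u))u_0^\dagger=H_u$, so $H_u$ and $T_u$ commute.
Let $\Sigma_u\subset\bbR\times\bbT$ be their joint spectrum, and call $e_u=\inf\operatorname{spec}H_u$ the defect energy.
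Clearly $\Sigma_1=\Sigma$ and $|e_u|\le2rJ$.

Each $w\in\cG$ is implemented by the unitary $A\Omega\mapsto\gamma_w(A)\Omega$, which commutes with $H$.
Since $\gamma_w(V_u)=V_{wuw^{-1}}$, we have
\begin{equation}\label{e:conj}
e_{wuw^{-1}}=e_u\qquad(u,w\in\cG).
\end{equation}

Two defects can be merged by a local unitary.
Let $u,v\in\cG$, $n\ge r$, and $W=u_0u_1\cdots u_{n-1}$.
Then
\begin{equation}\label{e:merge}
W\bigl(H+\tau^n(V_{vu})\bigr)W^\dagger=H+V_u+\tau^n(V_v),\qquad W\,(vu)_nT\,W^\dagger=u_0v_nT.
\end{equation}
The first identity follows from \eqref{e:WHW}.
Indeed, on both sides each $h_j$ is conjugated by $u$ on the sites $0,\ldots,n-1$ and by $vu$ on the sites from $n$ on.
The second follows from $TW^\dagger=u_1^\dagger\cdots u_n^\dagger T$.

We next show that distant defects evolve independently.
For a self-adjoint $V\in\Aloc$, put $\Gamma_V(t)=e^{it(H+V)}e^{-itH}$.
This is the unitary in $\OA$ that solves $\dot\Gamma_V=i\Gamma_V\,\alpha_t(V)$ with $\Gamma_V(0)=1$.

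\begin{lemma}\label{l:factor}
For self-adjoint $V,V'\in\Aloc$ and every $t\in\bbR$,
\begin{equation}
\lim_{n\to\infty}\bigl\|\Gamma_{V+\tau^n(V')}(t)-\Gamma_V(t)\,\tau^n(\Gamma_{V'}(t))\bigr\|=0.
\end{equation}
\end{lemma}

\pf
Write $\Gamma'=\tau^n(\Gamma_{V'})=\Gamma_{\tau^n(V')}$ and $\Gamma''=\Gamma_{V+\tau^n(V')}$.
The derivative of $\Gamma_V\Gamma'\Gamma''^\dagger$ is $i\Gamma_V[\alpha_t(V),\Gamma']\Gamma''^\dagger$.
For each fixed time the commutator tends to zero in norm, since $\|[A,\tau^n(B)]\|\to0$ for all $A,B\in\OA$.
Its norm is at most $2\|V\|$, so we may integrate and use dominated convergence.\qedm

The case $u=v=1$ of the next lemma is the familiar additivity of the spectrum; see \cite{BDN} for spin systems.
The proof adapts the usual clustering argument.

\begin{lemma}[fusion]\label{l:fusion}
For $u,v\in\cG$ one has $\Sigma_u+\Sigma_v\subset\Sigma_{vu}$.
In particular $e_{vu}\le e_u+e_v$.
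\end{lemma}

\pf
Take $A,B\in\Aloc$.
Let $\mu$ be the joint spectral measure of $(H_u,T_u)$ in the vector $A\Omega$, and $\mu'$ that of $(H_v,T_v)$ in $B\Omega$.
For $t\in\bbR$ and an integer $x\ge0$, the Fourier transform of $\mu$ is
\begin{equation}
\langle A\Omega,e^{itH_u}T_u^xA\Omega\rangle=\omega(A^\dagger X),\qquad X=\Gamma_{V_u}(t)\,\alpha_t\bigl(u_0\cdots u_{x-1}\,\tau^x(A)\bigr).
\end{equation}
That of $\mu'$ is $\omega(B^\dagger Y)$, with $Y$ defined in the same way from $v$ and $B$.

Let $\mu_n$ be the joint spectral measure of $H+V_u+\tau^n(V_v)$ and $u_0v_nT$ in the vector $A\tau^n(B)\Omega$.
By \eqref{e:merge} and conjugation with $T^n$, this pair of operators is unitarily equivalent to $(H_{vu},T_{vu})$.
So $\mu_n$ is supported in $\Sigma_{vu}$.
By Lemma~\ref{l:factor} and asymptotic commutativity, the Fourier transform of $\mu_n$ at $(t,x)$ equals
\begin{equation}
\omega\bigl(A^\dagger X\,\tau^n(B^\dagger Y)\bigr)+o(1).
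\end{equation}
By \eqref{e:cluster} this tends to $\omega(A^\dagger X)\,\omega(B^\dagger Y)$.
Negative $x$ follows by complex conjugation.

L\'evy's continuity theorem now shows that $\mu_n$ converges weakly to the convolution $\mu*\mu'$.
As $\Sigma_{vu}$ is closed, it contains $\operatorname{supp}\mu+\operatorname{supp}\mu'$.
Finally, $\Aloc\Omega$ is dense in $\cH$, so the supports of the measures $\mu$ and $\mu'$ have dense unions in $\Sigma_u$ and $\Sigma_v$.\qedm

Taking $u=v=1$, we see that $\Lambda$ is a closed subset of $\bbT$ that contains $0$ and is closed under addition.
Such a set is a subgroup.
Therefore $\Lambda$ is either $\bbT$ or the finite group generated by $2\pi/q$ for some integer $q\ge1$, and
\begin{equation}\label{e:period}
\Sigma+(0,k)=\Sigma\qquad\text{for all }k\in\Lambda.
\end{equation}

%%%%%%%%%%%%%%%%%%%%
\section{Twist theorem for spin chains with arbitrary on-site symmetry}\label{s:twist}

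For U(1) symmetry, a defect can be spread over many bonds, and its energy is then easily seen to be small.
Watanabe proved that the bulk properties of gapped systems are insensitive to U(1) twists \cite{Watanabe}.
For discrete symmetry, Yao and Oshikawa gave a transfer-matrix argument for a similar insensitivity in gapped systems \cite{YO}.
Levin proved the related fact that a gapped chain with Ising symmetry has either an order parameter or a disorder parameter \cite{Levin}.
The following theorem needs neither continuity of the symmetry nor a gap.

\begin{theorem}[twist theorem]\label{t:twist}
Let $\omega$ be a translation-invariant clustering ground state.
Then $e_u=0$ for every $u\in\cG$.
\end{theorem}

We first prove this for one special symmetry, the exchange of two copies of the chain.
The general case then follows by fusion.

\subsection{Low-energy states with bounded entanglement}

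For a finite interval $I$, the GNS space factorizes as $\cH=\hh_I\otimes\cH'$, and operators supported outside $I$ act on $\cH'$.
Thus every vector has a Schmidt decomposition across $I$.
In a gapless state the entanglement of $\Omega$ may diverge with the length of $I$.
The next lemma says that a small amount of energy is enough to remove this divergence.
Its proof is given in Appendix~\ref{s:app}.

\begin{lemma}\label{l:filter}
Let $N\ge2$ be an integer and $I$ an interval with at least $2rN$ sites.
There is a unit vector $\varphi\in\OA_I\Omega$ such that
\begin{equation}
\langle\varphi,H\varphi\rangle\le\frac{8rD^{2r}J}{N},
\end{equation}
and such that the sum of the Schmidt coefficients of $\varphi$ across $I$ is at most $2D^{3rN}$.
\end{lemma}

Neither bound depends on the length of $I$.
We need a version in which the energy is bounded with certainty.
Let $\Pi_\varepsilon$ be the spectral projection of $H$ for $[0,\varepsilon]$.

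\begin{lemma}\label{l:purity}
For every $\varepsilon>0$ there is $c>0$ with the following property.
For every sufficiently long interval $I$, the range of $\Pi_\varepsilon$ contains a unit vector $\Phi$ whose reduced density matrix on $I$ satisfies $\tr\rho_I^2\ge c$.
\end{lemma}

\pf
Choose $N$ so large that the vector $\varphi$ of Lemma~\ref{l:filter} has energy at most $\varepsilon/2$.
Markov's inequality gives $\|\Pi_\varepsilon\varphi\|^2\ge1/2$.
Expand $\varphi$ in its Schmidt basis and use the triangle inequality.
One of the unit product vectors $\chi$ in the expansion satisfies $\|\Pi_\varepsilon\chi\|\ge c_0$, where $c_0=(2\sqrt2\,D^{3rN})^{-1}$.

Put $\Phi=\Pi_\varepsilon\chi/\|\Pi_\varepsilon\chi\|$.
Then $\langle\chi,\Phi\rangle\ge c_0$, so the largest Schmidt coefficient of $\Phi$ is at least $c_0$.
Hence $\tr\rho_I^2\ge c_0^4$.\qedm

\subsection{The exchange defect in two copies of the chain}

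Consider the chain with site space $\bbC^D\otimes\bbC^D$ and local Hamiltonian $h_0\otimes1+1\otimes h_0$.
The state $\omega\otimes\omega$ is a translation-invariant clustering ground state of this chain, so all of the above applies to it.
Its GNS Hamiltonian is $K=H\otimes1+1\otimes H$.
Its symmetry group contains $u\otimes v$ for all $u,v\in\cG$, and also the exchange $s$ of the two copies of $\bbC^D$.

\begin{lemma}\label{l:swap}
The exchange defect has energy $e_s\le0$.
\end{lemma}

The idea is as follows.
By Lemma~\ref{l:purity}, a low-energy state without defects overlaps a low-energy state with two distant exchange defects.
We pass from one to the other through a Hamiltonian with a single defect.
If $e_s>0$, the resulting amplitude has only positive frequencies when we use the left defect, and only negative frequencies when we use the right one.
By locality the two amplitudes agree, so both must vanish.

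\medskip
\pf
Suppose that $e_s>0$, and put $\varepsilon=e_s/4$ and $\delta=e_s/2$.
For large $n$, let $I=\{0,\ldots,n-1\}$ and $W=s_0\cdots s_{n-1}$.
Define
\begin{equation}
K_{\rm L}=K+V_s,\qquad K_{\rm R}=K+\tau^n(V_s),\qquad K_{\rm LR}=K+V_s+\tau^n(V_s).
\end{equation}
Both $K_{\rm L}$ and $K_{\rm R}$ are bounded below by $e_s$.
Since $s^2=1$, \eqref{e:merge} gives $K_{\rm LR}=WKW^\dagger$.

Take $\Phi$ from Lemma~\ref{l:purity}, and put $\Psi=\Phi\otimes\Phi$ and $\Psi'=W\Psi$.
Then $\Psi$ lies in the spectral subspace of $K$ for $[0,2\varepsilon]$, and $\Psi'$ lies in that of $K_{\rm LR}$.
Define
\begin{equation}
f_n(t)=\langle\Psi',e^{itK_{\rm L}}e^{-itK}\Psi\rangle,\qquad
g_n(t)=\langle\Psi',e^{itK_{\rm LR}}e^{-itK_{\rm R}}\Psi\rangle.
\end{equation}
These functions have three properties.
\begin{enumerate}
\item[(i)] We have $f_n(0)=\langle\Psi,W\Psi\rangle=\tr\rho_I^2\ge c$, with $c$ independent of $n$.
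Also $|f_n'(t)|\le\|V_s\|$ for real $t$.
\item[(ii)] The function $f_n$ extends continuously to $\operatorname{Im}t\ge0$ and is holomorphic in the interior.
There $\|e^{itK_{\rm L}}\|\le e^{-e_s\operatorname{Im}t}$ and $\|e^{-itK}\Psi\|\le e^{2\varepsilon\operatorname{Im}t}$, so $|f_n(t)|\le e^{-\delta\operatorname{Im}t}$.
In the same way $g_n$ extends to $\operatorname{Im}t\le0$, where $|g_n(t)|\le e^{-\delta|\operatorname{Im}t|}$.
\item[(iii)] For each real $t$, $f_n(t)-g_n(t)\to0$.
Indeed, Lemma~\ref{l:factor} says that
\[
e^{itK_{\rm LR}}e^{-itK}-e^{itK_{\rm L}}e^{-itK}\,e^{itK_{\rm R}}e^{-itK}\longrightarrow0
\]
in norm, and we may multiply from the right by the unitary $e^{itK}e^{-itK_{\rm R}}$.
\end{enumerate}

By (i) and the Arzel\`a-Ascoli theorem, a subsequence of $f_n$ converges on $\bbR$ to a bounded continuous function $f$ with $f(0)\ge c$.
By (iii), $g_n$ has the same limit along this subsequence.
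The extensions in (ii) are the Poisson integrals of their boundary values, so they converge to the Poisson integrals of $f$.
These are therefore holomorphic in the two half-planes and bounded by $e^{-\delta|\operatorname{Im}t|}$.
They join continuously along $\bbR$.
By the theorems of Morera and Liouville, $f$ vanishes identically.
This contradicts $f(0)\ge c$.\qedm

\subsection{Proof of Theorem~\ref{t:twist}}

Let $u\in\cG$.
In the doubled chain put $w=u\otimes1$ and $s'=wsw^{-1}$.
Then $s's=u\otimes u^{-1}$, and \eqref{e:conj} gives $e_{s'}=e_s$.
The defect Hamiltonian of $u\otimes u^{-1}$ is $H_u\otimes1+1\otimes H_{u^{-1}}$.
Lemmas~\ref{l:fusion} and \ref{l:swap} thus give
\begin{equation}
e_u+e_{u^{-1}}=e_{s's}\le e_s+e_{s'}\le0.
\end{equation}
For any $v\in\cG$, it follows that
\begin{equation}
e_u+e_v\le e_u+e_{u^{-1}}+e_{vu}\le e_{vu}\le e_u+e_v.
\end{equation}
So $u\mapsto e_u$ is a homomorphism from $\cG$ to $\bbR$.
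It is bounded, and hence it is zero.\qedm

%%%%%%%%%%%%%%%%%%%%
\section{LSM theorem for the energy-momentum spectrum}\label{s:LSM}

For a locally-unique gapped ground state, the LSM theorems are proved in \cite{T} with two different indices: a winding number for U(1) symmetry and the Ogata index for discrete symmetry.
We now define a single index that covers both cases and remains meaningful without a gap.

\subsection{The momentum index}

Let $\Lambda_u=\{k\in\bbT:(0,k)\in\Sigma_u\}$ be the set of soft momenta in the presence of the defect $u$.

\begin{theorem}[momentum index]\label{t:index}
Let $\omega$ be a translation-invariant clustering ground state.
For each $u\in\cG$, the set $\Lambda_u$ is a coset of $\Lambda$, which we denote by $\kappa(u)\in\bbT/\Lambda$.
The map $\kappa:\cG\to\bbT/\Lambda$ is a homomorphism, and
\begin{equation}\label{e:index}
\kappa(e^{i\theta})=\theta \bmod\Lambda,\qquad \Sigma_u=\Sigma+(0,k)\quad\text{for any }k\in\kappa(u).
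\end{equation}
\end{theorem}

\pf
By Theorem~\ref{t:twist} and compactness of $\bbT$, each $\Lambda_u$ is nonempty.
Lemma~\ref{l:fusion} gives $\Lambda_u+\Lambda_v\subset\Lambda_{vu}$.
In particular $\Lambda_u+\Lambda\subset\Lambda_u$ and $\Lambda_u+\Lambda_{u^{-1}}\subset\Lambda$.
The first inclusion shows that $\Lambda_u$ is a union of cosets, and the second that there is only one.
The homomorphism property follows.

For a scalar $u=e^{i\theta}$ we have $H_u=H$ and $T_u=e^{i\theta}T$, which gives the first formula in \eqref{e:index}.
If $k\in\Lambda_u$, then $-k\in\Lambda_{u^{-1}}$.
Lemma~\ref{l:fusion} then gives $\Sigma+(0,k)\subset\Sigma_u$ and $\Sigma_u-(0,k)\subset\Sigma$.\qedm

If $\omega$ is a product state whose site vector has eigenvalue $e^{i\theta}$ under $u$, then $\kappa(u)=\theta$ modulo $\Lambda$.
One may thus think of $\kappa$ as the charge per site, defined up to soft momenta.

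\subsection{Extended LSM theorem with momentum}

Let $g\mapsto u^{(g)}$ be a unitary projective representation of a group $G$ on $\bbC^D$, so that
\begin{equation}\label{e:proj}
u^{(g)}u^{(g')}=e^{i\phi(g,g')}\,u^{(gg')}.
\end{equation}
Let $m$ be the order of its class in ${\rm H}^2(G,{\rm U}(1))$.
This is the smallest positive integer for which $e^{im\phi}$ is a coboundary.
Taking determinants shows that $m$ divides $D$.

\begin{theorem}[LSM theorem in momentum space]\label{t:LSM}
Let $\omega$ be a translation-invariant clustering ground state that is invariant under $\gamma_{u^{(g)}}$ for all $g\in G$.
Then $2\pi/m$ is a soft momentum, and
\begin{equation}
\Sigma+(0,2\pi/m)=\Sigma.
\end{equation}
\end{theorem}

The symmetry is assumed only for the state, not for the Hamiltonian.

\medskip
\pf
By \eqref{e:period} it suffices to show that $2\pi/m\in\Lambda$.

Assume first that $h_0$ is also invariant, so that $u^{(g)}\in\cG$.
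If $\Lambda=\bbT$ there is nothing to prove.
Otherwise $\Lambda$ is generated by $2\pi/q$.
By Theorem~\ref{t:index}, $\chi(u)=e^{iq\kappa(u)}$ is a well-defined character of $\cG$, and $\chi(e^{i\theta})=e^{iq\theta}$.
Applying $\chi$ to \eqref{e:proj} gives
\begin{equation}
e^{iq\phi(g,g')}=\frac{\chi(u^{(g)})\,\chi(u^{(g')})}{\chi(u^{(gg')})}.
\end{equation}
So $e^{iq\phi}$ is a coboundary.
Hence $m$ divides $q$, and $2\pi/m\in\Lambda$.

In general, let $\bar h_0=\int du\,\gamma_u(h_0)$ be the Haar average over the compact group of all $u\in{\rm U}(D)$ that leave $\omega$ invariant.
The corresponding Hamiltonian $\bar H$ satisfies
\begin{equation}\label{e:avg}
\omega(A^\dagger[\bar H,A])=\int du\ \omega\bigl(\gamma_u^{-1}(A)^\dagger\,[H,\gamma_u^{-1}(A)]\bigr).
\end{equation}
Thus $\omega$ is a ground state of $\bar H$, and the first part gives operators $A_n$ that satisfy \eqref{e:soft} for $\bar H$ with $k=2\pi/m$.
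For each $n$, choose $u$ at which the integrand in \eqref{e:avg} with $A=A_n$ does not exceed its average.
The operators $\gamma_u^{-1}(A_n)$ then satisfy \eqref{e:soft} for $H$.\qedm

For half-odd-integer spin, the $\pi$-rotations about the three axes form a projective representation of $\ZZ$ with $m=2$.
This gives the following.

\begin{corollary}[$\ZZ$ symmetry]\label{c:ZZ}
Let $S$ be a half-odd-integer.
Let $\omega$ be a pure ground state of a translation-invariant finite-range Hamiltonian, and assume that $\omega$ is invariant under translation and $\ZZ$.
Then its energy-momentum spectrum is invariant under $k\mapsto k+\pi$.
In particular, there are local operators $A_n$ with
\begin{equation}
\omega(A_n^\dagger A_n)=1,\qquad\omega(A_n^\dagger[H,A_n])\to0,\qquad\omega(A_n^\dagger\,\tau(A_n))\to-1.
\end{equation}
\end{corollary}

The corollary applies, for example, whenever a translation-invariant and $\ZZ$ invariant Hamiltonian has a unique ground state.
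It contains the no-go theorem \cite[Corollary~4.2]{T}, because a locally-unique gapped ground state is pure and has $\Lambda=\{0\}$.\footnote{%
In \cite{T} the Hamiltonian is not required to be translation-invariant.
For that statement this makes no difference.
If $\omega$ is translation-invariant, the inequality that defines a locally-unique gapped ground state survives averaging the Hamiltonian over $n$ translates.
A subsequence of these averages converges term by term to a translation-invariant Hamiltonian.}
The split property is not used in this derivation.

Likewise, for an $n$-state chain with the $\bbZ_n\times\bbZ_n$ symmetry generated by the clock and shift matrices, one has $m=n$.
Every symmetric translation-invariant pure ground state is then gapless at all the $n$ momenta $2\pi l/n$.

\subsection{Relation to the filling factor}

For U(1) symmetry the index can be computed with the local twist operator of Affleck and Lieb \cite{AL}.
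The calculation is the traditional one.

\begin{lemma}
Let $Q$ be a self-adjoint operator on $\bbC^D$ such that $e^{i\theta Q}\in\cG$ for all $\theta\in\bbR$, and let $\nu=\omega(Q_0)$.
Then $\kappa(e^{i\theta Q})=\theta\nu \bmod\Lambda$.
\end{lemma}

\pf
Put $u=e^{i\theta Q}$, $W=\exp[i\theta\sum_{j=0}^{\ell}(1-j/\ell)Q_j]$, and $\psi_\ell=W\Omega$.
In $W^\dagger H_uW$, each $h_j$ is rotated by an angle that increases linearly from $0$ at site $0$ to $\theta$ at site $\ell$, and is constant elsewhere.
Since $h_j$ is invariant under uniform rotations, a Taylor expansion gives
\begin{equation}
\langle\psi_\ell,H_u\psi_\ell\rangle=\theta\,b+O(1/\ell),\qquad b=\omega\Bigl(i\Bigl[\sum_{x=0}^rxQ_x,\,h_0\Bigr]\Bigr).
\end{equation}
By Theorem~\ref{t:twist}, $H_u\ge0$ for both signs of $\theta$, so $b=0$.
Next,
\begin{equation}
T_u\psi_\ell=W\exp\Bigl[\frac{i\theta}{\ell}\sum_{j=1}^\ell Q_j\Bigr]\Omega.
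\end{equation}
By \eqref{e:cluster} the variance of $\ell^{-1}\sum_{j=1}^\ell Q_j$ tends to zero, so $\|T_u\psi_\ell-e^{i\theta\nu}\psi_\ell\|\to0$.
Hence $(0,\theta\nu)\in\Sigma_u$.\qedm

If $Q$ has integer eigenvalues, then $e^{2\pi iQ}=1$, and the lemma gives $2\pi\nu\in\Lambda$.
This is the soft mode of \cite{YOA}.
When $\Lambda=\{0\}$, it says that the filling factor is an integer.
The theorems for U(1) and for discrete symmetry are thus both consequences of the fact that $\kappa$ is a homomorphism.

\subsection{Linear bound on the dispersion}

The original LSM state has energy of order $1/L$, which corresponds to a linear dispersion.
We now obtain such a bound for every symmetry.

\begin{theorem}[linear bound]\label{t:linear}
There is a constant $v$, depending only on $r$ and $J$, with the following property.
Let $\omega$ be a translation-invariant clustering ground state with $\Lambda\ne\{0\}$.
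Then there is a sign $\sigma\in\{+1,-1\}$ such that, for all $k_0\in\Lambda$ and $p\ge0$,
\begin{equation}
\min\{E:(E,k_0+\sigma p)\in\Sigma\}\le vp.
\end{equation}
\end{theorem}

By Theorem~\ref{t:LSM}, the assumption holds whenever $m>1$.
If $\Sigma$ is symmetric under $k\mapsto-k$, as it is in the presence of reflection or time-reversal symmetry, both signs are allowed.
In the setting of Corollary~\ref{c:ZZ}, the lowest energy at momentum $k$ is then at most $v\operatorname{dist}(k,\{0,\pi\})$.
Up to the constant, this is the shape of the des Cloizeaux-Pearson dispersion of the Heisenberg chain \cite{dCP}.

That locality restricts the shape of the spectrum is well known in quantum field theory \cite{BB}.
We use the Gaussian filter of Hastings and Koma \cite{HK} and the Lieb-Robinson bound \cite{NS}.
The latter provides $v_1>0$, depending only on $r$ and $J$, such that for every $A\in\Aloc$ and some constant $C_A$,
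\begin{equation}\label{e:LR}
\|[A^\dagger,\alpha_t(\tau^x(A))]\|\le C_A\min\{1,e^{v_1|t|-|x|}\}.
\end{equation}
We also use the two-constants theorem \cite{Ransford} in the following form.
There is an absolute constant $\vartheta\in(0,1)$ such that, if $F$ is holomorphic near the disc $|z|\le4q$, with $|F|\le M_1$ on the disc and $|F|\le M_2$ on the segment $[2q,3q]$, then $|F(0)|\le M_1^{1-\vartheta}M_2^\vartheta$.

\medskip
\pf
We may assume that $\Lambda$ is finite.
Then $T$ has finite spectrum on $\ker H$, so $\ker H$ is spanned by eigenvectors of $T$.
By \eqref{e:cluster}, $T^n$ converges weakly to the projection onto $\Omega$.
Hence $\ker H=\bbC\Omega$.

Put $v=11v_1/\sqrt\vartheta$, and fix $k_1\in\Lambda\setminus\{0\}$.
Let $0<q\le1/5$ be so small that the window $B=[k_1-q,k_1+q]$ does not contain $0$, and put $\Delta=vq$.
We claim that $\Sigma$ contains a point $(E,k)$ with
\begin{equation}\label{e:claim}
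E<\Delta,\qquad k\in\pm[k_1+q,k_1+4q].
\end{equation}

Suppose that it does not.
For $A\in\Aloc$, let $\mu_A$ be the spectral measure of $(H,P)$ in $A\Omega$.
Let $\rho$ be $\mu_A$ minus the image of $\mu_{A^\dagger}$ under $(E,k)\mapsto(-E,-k)$.
Then
\begin{equation}
\omega\bigl([A^\dagger,\alpha_t(\tau^x(A))]\bigr)=\int e^{i(tE+xk)}\,d\rho(E,k),
\end{equation}
and $\rho$ vanishes on $(-\Delta,\Delta)\times[k_1+q,k_1+4q]$.
For $a\ge1$ and $|E_0|\le\Delta/2$, define
\begin{equation}
F(z)=\int_{|k-k_1-z|\le q}e^{-a(E-E_0)^2/2}\,d\rho(E,k).
\end{equation}
Below, $C$ denotes constants that do not depend on $a$ or $E_0$.
For $z\in[2q,3q]$ we have $|F(z)|\le Ce^{-a\Delta^2/8}$.

The Fourier coefficients in $k$ of the measure $e^{-a(E-E_0)^2/2}d\rho$ are
\begin{equation}
c_x=\int\frac{dt}{\sqrt{2\pi a}}\,e^{-t^2/2a-itE_0}\,\omega\bigl([A^\dagger,\alpha_t(\tau^x(A))]\bigr).
\end{equation}
Since $5q\le1$, the right-hand side of \eqref{e:LR} is at most $C_Ae^{5q(v_1|t|-|x|)}$.
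This gives
\begin{equation}
|c_x|\le2C_A\,e^{25aq^2v_1^2/2}\,e^{-5q|x|}.
\end{equation}
So $F$ extends holomorphically to $|\operatorname{Im}z|<5q$, and $|F(z)|\le Ce^{25aq^2v_1^2/2}$ for $|z|\le4q$.
The two-constants theorem yields
\begin{equation}
|F(0)|\le C\exp\Bigl[aq^2\Bigl(\frac{25v_1^2}{2}-\frac{\vartheta v^2}{8}\Bigr)\Bigr]\le Ce^{-2aq^2v_1^2}.
\end{equation}

As a function of $E_0$, the quantity $\sqrt{a/2\pi}\,F(0)$ is a Gaussian smoothing of the measure $\rho(\,\cdot\times B)$.
Letting $a\to\infty$, we find that this measure vanishes on $(-\Delta/2,\Delta/2)$.
Hence $\mu_A((0,\Delta/2)\times B)=0$.
Also $\mu_A(\{0\}\times B)=0$, since $\ker H=\bbC\Omega$.
As $A$ is arbitrary, this contradicts $(0,k_1)\in\Sigma$ and proves \eqref{e:claim}.

Now remove $\pm k_1$ from \eqref{e:claim} by using \eqref{e:period}, and let $q\to0$ along a sequence on which the sign is constant.
We obtain points $(E_n,\sigma p_n)\in\Sigma$ with $0<p_n\to0$ and $E_n\le vp_n$.
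By Lemma~\ref{l:fusion}, their multiples by $\lfloor p/p_n\rfloor$ lie in $\Sigma$.
A limit point of these multiples has the form $(E,\sigma p)$ with $E\le vp$.
Adding $k_0$ by \eqref{e:period} completes the proof.\qedm

%%%%%%%%%%%%%%%%%%%%
\section{Quantum spin systems on the infinite cylinder}

The results carry over to the lattice $\bbZ\times\{1,\ldots,L\}$ treated in \cite[section~5]{T}.
Let $T_1$ and $T_2$ be the unit translations in the two directions.
With the spiral boundary conditions of \cite{YO}, the site $(j_1,L+1)$ is identified with $(j_1+1,1)$, so that $T_1=T_2^L$.

\begin{corollary}[LSM theorem in momentum space on the cylinder]
Let $\omega$ be a $\ZZ$ invariant pure ground state of a finite-range Hamiltonian for spins $S$ on the cylinder.
\begin{enumerate}
\item[(a)] With periodic or open boundary conditions, assume that $LS$ is a half-odd-integer and that the Hamiltonian and $\omega$ are invariant under $T_1$.
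Then the joint spectrum of $H$ and $T_1$ is invariant under $T_1\mapsto-T_1$.
\item[(b)] With spiral boundary conditions, assume that $S$ is a half-odd-integer and that the Hamiltonian and $\omega$ are invariant under $T_2$.
Then the joint spectrum of $H$ and $T_2$ is invariant under $T_2\mapsto-T_2$.
In particular there is a soft mode with $(T_1,T_2)=((-1)^L,-1)$.
\end{enumerate}
\end{corollary}

\pf
In (a), regard each column of $L$ spins as one site, which then has $m=2$.
In (b), the map $(j_1,j_2)\mapsto Lj_1+j_2$ turns the system into a finite-range chain with unit translation $T_2$.
In both cases Theorem~\ref{t:LSM} applies.\qedm

%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

We have shown that the LSM theorem for discrete symmetry, like the one for U(1) symmetry, determines momenta at which the gap must close.
The slowly varying twist operator is replaced by Theorem~\ref{t:twist}, and the filling factor by the index $\kappa$.

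The assumptions of symmetry and clustering cannot be dropped.
The spin-$1/2$ ferromagnetic Ising chain is translation-invariant and $\ZZ$ invariant.
Its all-up state is clustering but not symmetric.
The equal mixture of the all-up and all-down states is symmetric but not clustering.
Both states have $\Lambda=\{0\}$.

Several questions remain open.
Our proof requires unitary symmetry, whereas the no-go theorem of \cite{OT,OTT} also covers time reversal.
Since we assume no rate in \eqref{e:cluster}, we obtain no bound on the size of the support of the operators $A_n$ in Corollary~\ref{c:ZZ}.
Without a symmetry that reverses momentum, the linear bound is proved on one side only.
Finally, the argument is one-dimensional, and the constants on the cylinder depend on $L$.

%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Lemma~\ref{l:filter}}\label{s:app}

We construct $\varphi$ by optimizing a product of filters on nested intervals.
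This device and its quadratic energy estimate are adapted from section~3 of the preprint \cite{OAI}, where they are applied to gapped systems in two dimensions.
We add an application of H\"older's inequality, which bounds the entanglement of the optimizer without a gap.
No result of \cite{OAI} is assumed.
For earlier entanglement bounds on low-energy states of chains, see \cite{ALVV}.

Let $I_N=I$, and obtain $I_{k-1}$ from $I_k$ by removing $r$ sites from each end.
Then $I_1\subset\cdots\subset I_N$, and $I_1$ has at least $2r$ sites.
We say that $I_k$ splits $h_j$ if $\{j,\ldots,j+r\}$ meets both $I_k$ and its complement.
Each $I_k$ splits $2r$ terms, and each term is split by at most one $I_k$.
A term split by $I_k$ is disjoint from the smaller intervals and contained in the larger ones.

\paragraph*{The variational problem}
Let $\|\cdot\|_N$ be the Schatten $N$-norm, and let $\eta>0$.
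Among all $L_k\in\OA_{I_k}$ with $\|L_k\|_N=1$, maximize
\begin{equation}\label{e:var}
\|L\Omega\|\prod_{k=1}^N|\det L_k|^\eta,\qquad L=L_N\cdots L_1.
\end{equation}
The norm and the determinant of $L_k$ are taken on $\hh_{I_k}$.
A maximizer exists by compactness.
Its factors are invertible, since multiples of the identity give a positive value.

We may take the factors to be positive.
Indeed, if $L_1=U|L_1|$ is the polar decomposition, replace $(L_1,L_2)$ by $(|L_1|,L_2U)$.
Continue outward and discard the last unitary.
This does not change \eqref{e:var}.

Put $\varphi=L\Omega/\|L\Omega\|$.
Write $\langle X\rangle=\langle\varphi,X\varphi\rangle$, let $\rho_k$ be the reduced density matrix of $\varphi$ on $I_k$, and let $D_k=\dim\hh_{I_k}$.
We claim that
\begin{equation}\label{e:EL}
\rho_k+\eta=(1+\eta D_k)\,L_k^N\qquad(k=1,\ldots,N).
\end{equation}
This implies that $L_k$ commutes with $\rho_k$, and hence that
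\begin{equation}\label{e:strip}
\langle L_kXL_k^{-1}\rangle=\langle X\rangle\qquad\text{for all }X\in\OA_{I_k}.
\end{equation}

We prove \eqref{e:EL} by descending induction on $k$.
For $X\in\OA_{I_k}$ and small real $y$, replace $L_k$ by $e^{yX}L_k/\|e^{yX}L_k\|_N$.
The derivative of the logarithm of \eqref{e:var} at $y=0$ must vanish.
With $M=L_N\cdots L_{k+1}$, this reads
\begin{equation}
\operatorname{Re}\Bigl\{\langle MXM^{-1}\rangle+\eta\tr X-(1+\eta D_k)\tr(XL_k^N)\Bigr\}=0.
\end{equation}
By \eqref{e:strip} for the indices $N,\ldots,k+1$, the first term equals $\langle X\rangle=\tr(X\rho_k)$.
Since $X$ is arbitrary, \eqref{e:EL} follows.

\paragraph*{The energy}
From $HL\Omega=[H,L]\Omega$ we get
\begin{equation}
\langle\varphi,H\varphi\rangle=\sum_j\operatorname{Re}\langle h_j-Lh_jL^{-1}\rangle.
\end{equation}
Factors of $L$ on intervals disjoint from $h_j$ commute with $h_j$.
Factors on intervals that contain $h_j$ are removed by \eqref{e:strip}, starting from the outermost.
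So a term that is not split contributes zero, and a term $h$ split by $I_k$ contributes $\operatorname{Re}\langle h-L_khL_k^{-1}\rangle$.

To estimate this, write the Schmidt decomposition across $I_k$ as $\varphi=\sum_a\sqrt{p_a}\,\xi_a\otimes\zeta_a$ with $p_a>0$.
By \eqref{e:EL}, $L_k\xi_a=l_a\xi_a$ with $l_a$ proportional to $(p_a+\eta)^{1/N}$.
The matrix $h_{ab}=\langle\xi_a\otimes\zeta_a,h\,\xi_b\otimes\zeta_b\rangle$ is Hermitian, so
\begin{equation}
\operatorname{Re}\langle L_khL_k^{-1}-h\rangle=\sum_{a,b}\sqrt{p_ap_b}\,\Bigl(\cosh\log\frac{l_a}{l_b}-1\Bigr)h_{ab}.
\end{equation}
Put $y=|\log(p_a/p_b)|$, so that $|\log(l_a/l_b)|\le y/N$.
Comparing power series for $N\ge2$, we find
\begin{equation}
\sqrt{p_ap_b}\,\Bigl(\cosh\frac yN-1\Bigr)\le\frac4{N^2}\sqrt{p_ap_b}\,\Bigl(\cosh\frac y2-1\Bigr)\le\frac4{N^2}\,\frac{p_a+p_b}2.
\end{equation}

At most $r$ sites of $h$ lie in $I_k$.
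Expanding in matrix units on these sites, we write $h$ as a sum of at most $D^{2r}$ products $X\otimes Y$ with $\|X\|\|Y\|\le J$.
For each product the Cauchy-Schwarz inequality gives
\begin{equation}
\sum_b|\langle\xi_a,X\xi_b\rangle|\,|\langle\zeta_a,Y\zeta_b\rangle|\le\|X\|\|Y\|.
\end{equation}
Thus $\sum_b|h_{ab}|\le D^{2r}J$ for every $a$, and each split term contributes at most $4D^{2r}J/N^2$.
There are $2rN$ split terms, which gives the energy bound of the lemma for every $\eta>0$.

\paragraph*{The Schmidt coefficients}
Let $R=\dim\hh_{I\setminus I_1}\le D^{2rN}$, and let $\lambda$ be the largest Schmidt coefficient of $\Omega$ across $I$.
Regard a vector in $\hh_I\otimes\cH'$ as an operator with values in $\hh_I$, whose singular values are the Schmidt coefficients.
As an operator on $\hh_I$, each $L_k$ has Schatten $N$-norm at most $R^{1/N}$.
By H\"older's inequality, $L$ has trace norm at most $R$ on $\hh_I$.
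Hence the Schmidt coefficients of $L\Omega$ have sum at most $R\lambda$.

It remains to bound $\|L\Omega\|$ from below.
Let $\xi\in\hh_I$ be the Schmidt vector of $\Omega$ that belongs to $\lambda$.
Expand it as $\xi=\sum_{b=1}^R\beta_b\,\xi'_b\otimes\varepsilon_b$, where $\{\varepsilon_b\}$ is a product basis on $I\setminus I_1$, the $\xi'_b\in\hh_{I_1}$ are unit vectors, and $\sum_b|\beta_b|^2=1$.
Since $\sum_b|\beta_b|\le\sqrt R$, there is $b$ such that the projection of $\Omega$ onto $(\xi'_b\otimes\varepsilon_b)\otimes\cH'$ has norm at least $\lambda/\sqrt R$.

This projection is a product $L_N'\cdots L_1'$, where $L_k'$ is the rank-one projection onto the tensor factor of $\xi'_b\otimes\varepsilon_b$ in $\hh_{I_k}$.
Each $L_k'$ has Schatten norm one and is a limit of invertible operators of Schatten norm one.
Therefore the maximum of \eqref{e:var} is at least $\lambda/(2\sqrt R)$ when $\eta$ is small enough.
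Since $|\det L_k|\le1$, the maximizer then satisfies $\|L\Omega\|\ge\lambda/(2\sqrt R)$.
The Schmidt coefficients of $\varphi$ thus have sum at most $2R^{3/2}\le2D^{3rN}$.\qedm

\end{document}
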